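\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\int_{\mathbb{R}^2}}
\newcommand{\dx}{\,\mathrm{d}x}

\title{Ground States of Two-Component Attractive Bose-Einstein Condensates: A Short Proof of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Li, Wei and Zeng proved that, under a non-degeneracy condition, a trapped two-component attractive Bose-Einstein condensate in $\R^2$ has only one nonnegative ground state when the interspecies coupling $\beta$ is slightly below its critical value $\beta^*$. We give a short proof of this theorem, including the existence and mass concentration on which it rests. The densities of all minimizers satisfy the same three linear equations, and these contain no derivative of the potentials. Together with one energy inequality for the difference of two minimizers, they imply uniqueness. The argument takes place in $H^1$ and needs neither pointwise estimates of minimizers nor boundary integrals. It also removes the assumptions that the potentials are $C^2$ and that their gradients have an expansion at the concentration point.
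\end{abstract}

\tableofcontents

\section{Introduction}

A two-component Bose-Einstein condensate in the traps $V_1$ and $V_2$ is modelled by the Gross-Pitaevskii system
\begin{equation}\label{GP}
\begin{cases}
-\Delta u_1+V_1(x)u_1=\mu u_1+a_1u_1^3+\beta u_2^2u_1\quad\text{in }\R^2,\\
-\Delta u_2+V_2(x)u_2=\mu u_2+a_2u_2^3+\beta u_1^2u_2\quad\text{in }\R^2.
\end{cases}
\end{equation}
All interactions are taken to be attractive, so that $a_1,a_2,\beta>0$, and the traps satisfy
\begin{equation}\label{V1}
0\le V_i\in C(\R^2),\qquad \lim_{|x|\to\infty}V_i(x)=\infty,\qquad i=1,2.
\end{equation}
For $u=(u_1,u_2)$ we write $|u|^2=u_1^2+u_2^2$, $\|u\|_{H^1}^2=\|\nabla u\|_2^2+\|u\|_2^2$, and
\[
G_\beta(u):=\frac14\big(a_1u_1^4+a_2u_2^4+2\beta u_1^2u_2^2\big),\qquad
T_\beta(u):=\inte\big(|\nabla u|^2-2G_\beta(u)\big)\dx .
\]
By a ground state of \eqref{GP} we mean a minimizer of the $L^2$-critical problem
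\begin{equation}\label{e}
e(\beta):=\inf_{u\in\mathcal M}E_\beta(u),\qquad E_\beta(u):=T_\beta(u)+\sum_{i=1}^2\inte V_iu_i^2\dx .
\end{equation}
Here $\mathcal M$ consists of those $u\in H^1(\R^2;\R^2)$ with $\|u\|_2=1$ and $\sum_i\int V_iu_i^2<\infty$, and $\mu$ in \eqref{GP} is the Lagrange multiplier. We call $u$ nonnegative if both components are.

The problem is governed by the positive radial solution $w\in H^1(\R^2)$ of $\Delta w-w+w^3=0$. We use the following classical facts about it. Every positive $H^1$ solution is a translate of $w$ \cite{GNN,Kwong}. The functions $w$ and $\nabla w$ are $O(e^{-|x|})$ \cite{GNN}, and then so is $D^2w$ by the radial equation. Moreover,
\[
a^*:=\|w\|_2^2=\|\nabla w\|_2^2=\tfrac12\|w\|_4^4,
\]
and $w$ gives equality in the Gagliardo-Nirenberg inequality \cite{W83}
\begin{equation}\label{GN}
\frac{a^*}{2}\inte|u|^4\dx\le\|\nabla u\|_2^2\,\|u\|_2^2,\qquad u\in H^1.
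\end{equation}
Because $|\nabla|u||\le|\nabla u|$, this inequality holds for vector functions too. Finally, $w$ is non-degenerate \cite{Kwong,W85}: in $H^1(\R^2)$,
\begin{equation}\label{ker}
\ker L=\operatorname{span}\{\partial_1w,\partial_2w\},\qquad\text{where }L:=-\Delta+1-3w^2 .
\end{equation}

From now on $a_1,a_2\in(0,a^*)$ are fixed, and we put
\[
s_i:=\sqrt{a^*-a_i},\qquad \beta^*:=a^*+s_1s_2,\qquad
\gamma_1:=\frac{s_2}{s_1+s_2},\qquad\gamma_2:=\frac{s_1}{s_1+s_2},
\]
\[
n:=(\sqrt{\gamma_1},\sqrt{\gamma_2}),\qquad q:=w/\sqrt{a^*}.
\]
Bao and Cai \cite{BC} showed that \eqref{e} has minimizers for $\beta<\beta^*$ and none for $\beta>\beta^*$. Guo, Li, Wei and Zeng \cite{GLWZ} treated the threshold cases and described the collapse of minimizers as $\beta\nearrow\beta^*$, extending the one-component analysis of Guo and Seiringer \cite{GS}. Their principal result, \cite[Theorem 1.5]{GLWZ}, is that the nonnegative minimizer is unique for $\beta$ near $\beta^*$. It is proved by the method of local Pohozaev identities, which Guo, Lin and Wei \cite{GLW} had applied to one component, building on \cite{Cao,Deng,Grossi}. Our purpose is to give a simpler proof of this uniqueness theorem. No result of \cite{GLWZ} or \cite{GLW} is assumed.

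\subsection{Main results}

As in \cite{GLWZ}, we suppose that the common zero set of the traps is finite and nonempty,
\begin{equation}\label{V2}
Z:=\{x:V_1(x)=V_2(x)=0\}=\{x_1,\dots,x_l\},\qquad l\ge1,
\end{equation}
and that for some $C,\kappa>0$ and all $i,j$,
\begin{equation}\label{V3}
\lim_{x\to0}\frac{V_i(x_j+x)}{V_{ij}(x)}=1,\qquad V_i(x)\le Ce^{\kappa|x|}\ \text{ in }\R^2 .
\end{equation}
Here $V_{ij}$ is continuous, tends to $\infty$ at infinity, and is homogeneous of degree $p_{ij}>0$, that is, $V_{ij}(tx)=t^{p_{ij}}V_{ij}(x)$ for $t>0$. Let $p_j:=\min\{p_{1j},p_{2j}\}$, $p:=\max_jp_j$, and
\begin{equation}\label{H}
W_j:=\sum_{i:\ p_{ij}=p_j}\gamma_iV_{ij},\qquad
H_j(y):=\inte W_j(x+y)w^2(x)\dx=a^*\inte W_j(x)q^2(x-y)\dx .
\end{equation}
Since $W_j$ is comparable to $|x|^{p_j}$, the function $H_j$ is positive, of class $C^2$, and tends to $\infty$ at infinity. The flattest common zeros form the set $Z_0$ defined by
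\[
\lambda_0:=\min_{j:\ p_j=p}\ \min_{\R^2}H_j>0,\qquad
Z_0:=\Big\{x_j:\ p_j=p,\ \min_{\R^2}H_j=\lambda_0\Big\}.
\]
The length scale of the collapse is
\begin{equation}\label{eps}
\eps=\eps(\beta):=\Big[\frac{4\gamma_1\gamma_2}{p\lambda_0}(\beta^*-\beta)\Big]^{\frac1{p+2}}.
\end{equation}

We first prove the part of \cite[Theorems 1.1, 1.3 and 1.4]{GLWZ} that uniqueness requires.

\begin{thm}\label{thm:conc}
Assume \eqref{V1}, \eqref{V2} and \eqref{V3}.
\begin{enumerate}
\item For $0<\beta<\beta^*$, problem \eqref{e} has a nonnegative minimizer.
\item Let $u_k$ be a nonnegative minimizer of $e(\beta_k)$, where $\beta_k\nearrow\beta^*$, and let $\eps_k=\eps(\beta_k)$. Then there are $x_j\in Z_0$ and a global minimum point $y_0$ of $H_j$ such that, along a subsequence,
\[
\eps_ku_k(x_j+\eps_kx)\to q(x-y_0)\,n\quad\text{strongly in }H^1(\R^2;\R^2).
\]
\end{enumerate}
\end{thm}

The main theorem is the following.

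\begin{thm}\label{thm:uniq}
Assume \eqref{V1}, \eqref{V2} and \eqref{V3}. Suppose that $Z_0=\{x_1\}$, that $H_1$ has only one global minimum point $y_0$, and that $\det D^2H_1(y_0)\ne0$. Then there is $\beta_0\in(0,\beta^*)$ such that \eqref{e} has exactly one nonnegative minimizer for every $\beta\in(\beta_0,\beta^*)$.
\end{thm}

\begin{rem}
Theorem \ref{thm:uniq} contains \cite[Theorem 1.5]{GLWZ}. That theorem assumes in addition that $V_i\in C^2(\R^2)$, that $H_1$ has no critical point besides $y_0$, and that
\[
\nabla V_i(x_1+x)=\nabla V_{i1}(x)+O(|x|^{q_i})\quad\text{near }0,\ \text{ for some }q_i>p_{i1}-1 .
\]
None of these three conditions is needed here. In particular, degrees $p_{ij}<2$ and nondifferentiable traps are allowed.
\end{rem}

Like \cite{GLWZ,GLW}, we show that the normalized difference of two minimizers converges to an infinitesimal translation and dilation of the limit profile, and then we exclude such a limit. Two observations make both steps short.

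First, two minimizers have the same mass, so their difference is orthogonal to their sum. We normalize the difference in $H^1$ and use it as a test function in its own equation. The difference of the Lagrange multipliers then disappears, and the potentials have a favorable sign. The single inequality that results identifies the weak limit and also shows that it is not zero. This replaces the comparison of the $L^\infty$ norms of the two components, the estimate of the difference of the multipliers, and the regularity and maximum principle arguments for the difference in \cite{GLWZ}.

Second, comparing a minimizer with its own translates and dilates gives three exact equations that are linear in the densities $u_i^2$ (Lemma \ref{lem:lin}). They are a global, weak form of the Pohozaev identities of \cite{GLWZ}, with the derivative left on the density. They have no boundary terms, do not involve $\nabla V_i$, and pass to the limit under weak $H^1$ convergence of the difference. Hence we need no pointwise decay, no estimates on circles, and no information on maximum points.

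The auxiliary tools are known, and we prove them for completeness. The splitting \eqref{split} is taken from \cite{GLWZ}. Theorem \ref{thm:conc} is obtained by matching energy bounds as in \cite{GS,GLWZ}, with compactness of Gagliardo-Nirenberg optimizing sequences in place of the Euler-Lagrange equation, as in \cite{LNR,Phan}. Lemma \ref{lem:decay} uses Agmon's method \cite{Agmon}. Lemmas \ref{lem:comp} and \ref{lem:hess} concern only the problem without traps. They adapt arguments of Lions \cite{Lions} and Weinstein \cite{W85}, and the Hessian is diagonalized in the manner of Dancer and Wei \cite{DW}. For the present system, both lemmas are essentially contained in the work of Yu and Tang \cite[Section 3]{YT} on existence at $\beta=\beta^*$.

Section 2 deals with existence and Section 3 with mass concentration. Theorem \ref{thm:uniq} is proved in Section 4. The Appendix contains the proofs of the two lemmas on the problem without traps.

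\section{Existence of Minimizers}

By the definitions of $s_i$ and $\beta^*$,
\begin{equation}\label{G}
4G_\beta(u)=a^*|u|^4-(s_1u_1^2-s_2u_2^2)^2-2(\beta^*-\beta)u_1^2u_2^2 .
\end{equation}
Consequently,
\begin{equation}\label{split}
T_\beta(u)=\inte\Big(|\nabla u|^2-\frac{a^*}2|u|^4\Big)+\frac12\inte(s_1u_1^2-s_2u_2^2)^2+(\beta^*-\beta)\inte u_1^2u_2^2 .
\end{equation}
If $\|u\|_2=1$ and $\beta\le\beta^*$, all three terms are nonnegative by \eqref{GN}. Since $s_1\gamma_1=s_2\gamma_2$, we have $T_{\beta^*}(qn)=0$.

\begin{proof}[\bf Proof of Theorem \ref{thm:conc} (1)]
For $\beta<\beta^*$, the last two terms of \eqref{G} have no common zero on the circle $|u|=1$. Thus $4G_\beta(u)\le a|u|^4$ for some $a<a^*$, and
\[
E_\beta(u)\ge\Big(1-\frac a{a^*}\Big)\|\nabla u\|_2^2+\sum_i\inte V_iu_i^2\qquad\text{on }\mathcal M .
\]
A minimizing sequence is therefore bounded in $H^1$, and by \eqref{V1} it has uniformly small mass outside large balls. By Rellich's theorem and \eqref{GN}, a subsequence converges weakly in $H^1$ and strongly in $L^2\cap L^4$. Its limit $u$ is a minimizer by lower semicontinuity, and so is $(|u_1|,|u_2|)$.
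\end{proof}

At $\beta=\beta^*$ this coercivity is lost. Its substitute is the next lemma, proved in Appendix A.1.

\begin{lem}\label{lem:comp}
Let $\phi_k\in H^1(\R^2;\R^2)$ be nonnegative, with $\|\phi_k\|_2=\|\nabla\phi_k\|_2=1$ and $T_{\beta^*}(\phi_k)\to0$. Then a subsequence converges to $qn$ in $H^1$ after suitable translations.
\end{lem}

\section{Mass Concentration}

We begin by rescaling the problem around a point $x_j$ with $p_j=p$. Put
\[
V_i^\eps(x):=\eps^{-p}V_i(x_j+\eps x),\qquad v(x):=\eps u(x_j+\eps x).
\]
Then $\|v\|_2=\|u\|_2$ and
\begin{equation}\label{resc}
\eps^2E_\beta(u)=T_\beta(v)+\eps^{p+2}\sum_i\inte V_i^\eps v_i^2 .
\end{equation}
Since $p_{ij}\ge p$, \eqref{V3} gives $V_i(x_j+x)\le C|x|^pe^{\kappa|x|}$ in $\R^2$. Hence, with $C$ independent of $\eps$,
\begin{equation}\label{dom}
0\le V_i^\eps(x)\le Ce^{|x|/8}\ \text{ for small }\eps,\qquad V_i^\eps\to V_i^0\ \text{ pointwise as }\eps\to0 .
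\end{equation}
Here $V_i^0=V_{ij}$ if $p_{ij}=p$ and $V_i^0=0$ otherwise, so that $\sum_i\gamma_iV_i^0=W_j$.

\begin{proof}[\bf Proof of Theorem \ref{thm:conc} (2)]
We pass to subsequences without further mention.

\medskip\noindent{\em Step 1. The upper bound.}
Choose $x_j\in Z_0$ and $y$ with $H_j(y)=\lambda_0$, and take $v=q(\cdot-y)n$ in \eqref{resc}. By \eqref{split} and \eqref{eps},
\begin{equation}\label{cross}
T_\beta(v)=(\beta^*-\beta)\gamma_1\gamma_2\inte q^4=\frac{p\lambda_0}{2a^*}\,\eps^{p+2}.
\end{equation}
By \eqref{dom} and dominated convergence, $\sum_i\int V_i^\eps v_i^2\to\lambda_0/a^*$. Therefore
\begin{equation}\label{upper}
\limsup_{\beta\nearrow\beta^*}\ a^*\eps^{-p}e(\beta)\le\Big(\frac p2+1\Big)\lambda_0 .
\end{equation}
In particular, $T_{\beta^*}(u_k)\to0$ and $\int V_iu_{ik}^2\to0$ for $i=1,2$, where $u_k=(u_{1k},u_{2k})$.

\medskip\noindent{\em Step 2. The profile.}
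Let $\ell_k:=\|\nabla u_k\|_2^{-1}$. By \eqref{V1}, some fixed ball $B$ carries at least half the mass of every $u_k$. Then $\frac14\le|B|\int|u_k|^4\le C\ell_k^{-2}$, so $\ell_k$ is bounded. Thus $\ell_k^2T_{\beta^*}(u_k)\to0$, and Lemma \ref{lem:comp} gives points $z_k$ such that
\[
\phi_k(x):=\ell_ku_k(z_k+\ell_kx)\to q(x)n\quad\text{in }H^1\text{ and a.e.}
\]
Since $\int V_i(z_k+\ell_kx)\phi_{ik}^2\to0$ and $q>0$, we may assume that $V_i(z_k+\ell_kx)\to0$ for a.e.\ $x$ and $i=1,2$. So $z_k$ is bounded by \eqref{V1}. If $z_k\to z$ and $\ell_k\to\ell$, then $z+\ell x\in Z$ for a.e.\ $x$. As $Z$ is finite, $\ell=0$ and $z\in Z$. From now on $j$ denotes the index with $z=x_j$.

\medskip\noindent{\em Step 3. The scale and the center.}
Set $t_k:=\ell_k/\eps_k$ and $y_k:=(z_k-x_j)/\ell_k$, and let $y_k\to y_0\in\R^2\cup\{\infty\}$. For fixed $x$ we have $\ell_k(x+y_k)\to0$. If $p_{ij}=p_j$, it follows from \eqref{V3} that
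\[
\ell_k^{-p_j}V_i(z_k+\ell_kx)=(1+o(1))V_{ij}(x+y_k).
\]
With the convention $H_j(\infty)=\infty$, Fatou's lemma gives
\[
\liminf_{k\to\infty}J_k\ge H_j(y_0)>0,\qquad\text{where }J_k:=a^*\ell_k^{-p_j}\sum_i\inte V_i(z_k+\ell_kx)\phi_{ik}^2\dx .
\]
We discard $T_{\beta^*}(u_k)\ge0$ from the energy and evaluate the last term of \eqref{split} as in \eqref{cross}. This yields
\[
a^*\eps_k^{-p}e(\beta_k)\ge\Big(\frac{p\lambda_0}2+o(1)\Big)t_k^{-2}+t_k^p\,\ell_k^{\,p_j-p}J_k .
\]
The left side is bounded by \eqref{upper}. The first term on the right keeps $t_k$ away from $0$. Since $\ell_k\to0$ and $p_j\le p$, the second term then shows that $t_k$ is bounded, $p_j=p$ and $y_0\ne\infty$. If $t_k\to t\in(0,\infty)$, we obtain
\[
\Big(\frac p2+1\Big)\lambda_0\ge\frac{p\lambda_0}2t^{-2}+t^pH_j(y_0)\ge\Big(\frac p2t^{-2}+t^p\Big)\lambda_0 .
\]
The function $\frac p2t^{-2}+t^p$ attains its minimum $\frac p2+1$ only at $t=1$. Hence $t=1$ and $H_j(y_0)=\lambda_0$, so that $x_j\in Z_0$. Finally,
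\[
\eps_ku_k(x_j+\eps_kx)=t_k^{-1}\phi_k(t_k^{-1}x-y_k)\to q(x-y_0)n\quad\text{in }H^1.\qedhere
\]
\end{proof}

\section{Uniqueness of Minimizers as $\beta\nearrow\beta^*$}

In this section the hypotheses of Theorem \ref{thm:uniq} hold, and $V_i^\eps$ is defined with $j=1$. Let $\beta_k\nearrow\beta^*$, and let $u_k$ be any nonnegative minimizer of $e(\beta_k)$. Theorem \ref{thm:conc} leaves only one possible limit, so
\begin{equation}\label{conv}
v_k:=\eps_ku_k(x_1+\eps_k\,\cdot)\to Q:=q(\cdot-y_0)n\quad\text{in }H^1 .
\end{equation}
The Euler-Lagrange system for $v_k$ is
\begin{equation}\label{EL}
-\Delta v_{ik}+\big(m_k+\eps_k^{p+2}V_i^{\eps_k}\big)v_{ik}=(\partial_iG_{\beta_k})(v_k),\qquad i=1,2,
\end{equation}
with $m_k\in\R$. It may be tested with any $H^1$ function of finite potential energy. Testing with $v_k$, and noting that the potential term lies between $0$ and $\eps_k^2e(\beta_k)$, we find
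\begin{equation}\label{m}
m_k\to4\inte G_{\beta^*}(Q)-\inte|\nabla Q|^2=2-1=1 .
\end{equation}

\begin{lem}\label{lem:decay}
For large $k$ we have $\inte e^{|x|}\big(|v_k|^2+|\nabla v_k|^2\big)\dx\le C$, with $C$ independent of $k$.
\end{lem}

\begin{proof}[\bf Proof]
Let $\theta:=\exp(\frac12\min\{|x|,R\})$, so that $|\nabla\theta|\le\theta/2$. Test \eqref{EL} with $\theta^2v_k$, drop the potential term, and use
\[
\nabla v_k\cdot\nabla(\theta^2v_k)=|\nabla(\theta v_k)|^2-|\nabla\theta|^2|v_k|^2 .
\]
Once $m_k\ge\frac34$, we get from \eqref{G} and the inequalities of H\"older and Sobolev that, for every $r>0$,
\[
\frac12\|\theta v_k\|_{H^1}^2\le a^*\inte\theta^2|v_k|^4\le a^*e^r\|v_k\|_4^4+C\|v_k\|_{L^4(|x|>r)}^2\|\theta v_k\|_{H^1}^2 .
\]
Since $v_k$ converges in $L^4$, we can fix $r$, independent of $k$ and $R$, so that the last term is at most $\frac14\|\theta v_k\|_{H^1}^2$. Thus $\|\theta v_k\|_{H^1}\le C$, and the lemma follows on letting $R\to\infty$.
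\end{proof}

The next lemma gives the three linear equations. Their right side does not depend on the choice of the minimizer.

\begin{lem}\label{lem:lin}
For large $k$ and every vector field $Y(x)=\alpha x+\zeta$, where $\alpha\in\R$ and $\zeta\in\R^2$,
\begin{equation}\label{lin}
\sum_i\inte V_i^{\eps_k}\,Y\cdot\nabla(v_{ik}^2)\dx=-2\alpha\,\eps_k^{-p}e(\beta_k).
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
We omit the index $k$ and put $\eta:=\eps^{-p}e(\beta)$. For small $|s|$ define
\[
v^s(x):=(1+s\alpha)\,v\big(x+sY(x)\big),\qquad
\Psi(s):=\sum_i\inte\big(V_i^\eps(x)-\eta\big)\,v_i^2\big(x+sY(x)\big)\dx .
\]
The integral is finite by \eqref{dom} and Lemma \ref{lem:decay}. We have $\|v^s\|_2=1$ and $T_\beta(v^s)=(1+s\alpha)^2T_\beta(v)$. So \eqref{resc} and the definition of $e(\beta)$ give
\[
0\le T_\beta(v^s)+\eps^{p+2}\sum_i\inte(V_i^\eps-\eta)(v_i^s)^2=(1+s\alpha)^2\big[T_\beta(v)+\eps^{p+2}\Psi(s)\big],
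\]
with equality at $s=0$. Hence $\Psi$ has a local minimum at $0$.

By Lemma \ref{lem:decay}, both $v_i^2$ and $\nabla(v_i^2)$ are integrable against $e^{|x|}$. In view of \eqref{dom} and Fubini's theorem, $\Psi$ is therefore a primitive, near $0$, of
\[
s\mapsto\sum_i\inte\big(V_i^\eps(x)-\eta\big)\,Y(x)\cdot(\nabla v_i^2)\big(x+sY(x)\big)\dx .
\]
This function is continuous: substitute $x'=x+sY(x)$, and use the continuity of $V_i^\eps$ and dominated convergence. It must therefore vanish at $s=0$. Since $\int Y\cdot\nabla|v|^2=-2\alpha$, this is \eqref{lin}.
\end{proof}

We also need the following consequence of \eqref{GN} and \eqref{ker}, proved in Appendix A.2.

\begin{lem}\label{lem:hess}
Let $\xi\in H^1(\R^2;\R^2)$ satisfy $\inte Q\cdot\xi=0$ and $\|\xi\|_{H^1}^2\le\inte D^2G_{\beta^*}(Q)\xi\cdot\xi$. Then for some $b_0\in\R$ and $b\in\R^2$,
\begin{equation}\label{xi}
\xi=b_0\big(Q+(x\cdot\nabla)Q\big)+(b\cdot\nabla)Q .
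\end{equation}
\end{lem}

\subsection{Proof of Theorem \ref{thm:uniq}}

Existence is given by Theorem \ref{thm:conc} (1). If uniqueness fails, there is a sequence $\beta_k\nearrow\beta^*$ such that each $e(\beta_k)$ has two different nonnegative minimizers. Let $v_k\ne\tilde v_k$ be their rescalings as in \eqref{conv}, with multipliers $m_k$ and $\tilde m_k$. Set
\[
\sigma_k:=v_k+\tilde v_k,\qquad\xi_k:=\frac{v_k-\tilde v_k}{\|v_k-\tilde v_k\|_{H^1}} .
\]
Then $\sigma_k\to2Q$ in $H^1$ and, along a subsequence, $\xi_k\to\xi$ weakly in $H^1$ and a.e. The two masses are equal, so
\begin{equation}\label{orth}
\inte\sigma_k\cdot\xi_k=0,\qquad\text{and hence}\qquad\inte Q\cdot\xi=0 .
\end{equation}

\medskip\noindent{\em Step 1. The limit $\xi$ is not zero and has the form \eqref{xi}.}

We subtract the systems \eqref{EL} for $v_k$ and $\tilde v_k$, divide by $\|v_k-\tilde v_k\|_{H^1}$, and test with $\xi_k$. In the identity
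\[
m_kv_k-\tilde m_k\tilde v_k=\frac{m_k+\tilde m_k}2(v_k-\tilde v_k)+\frac{m_k-\tilde m_k}2\,\sigma_k ,
\]
the last term contributes nothing, by \eqref{orth}. Dropping the nonnegative potential term, we get
\begin{equation}\label{key}
\|\nabla\xi_k\|_2^2+\frac{m_k+\tilde m_k}2\|\xi_k\|_2^2\le\inte A_k\xi_k\cdot\xi_k,
\end{equation}
where $A_k:=\int_0^1D^2G_{\beta_k}\big(tv_k+(1-t)\tilde v_k\big)\,\mathrm dt$.

The left side of \eqref{key} tends to $1$ by \eqref{m}. The entries of $A_k$ are quadratic forms in $v_k$ and $\tilde v_k$, which converge to $Q$ in $L^4$. So $A_k\to D^2G_{\beta^*}(Q)$ in $L^2$. The products $\xi_{ik}\xi_{jk}$ are bounded in $L^2$ and converge a.e., hence weakly in $L^2$. It follows that
\[
\|\xi\|_{H^1}^2\le1\le\inte D^2G_{\beta^*}(Q)\xi\cdot\xi .
\]
The second inequality shows that $\xi\ne0$, and Lemma \ref{lem:hess} gives \eqref{xi}.

\medskip\noindent{\em Step 2. In \eqref{xi} we have $b_0=0$ and $b=0$.}

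Subtracting the equations \eqref{lin} for $v_k$ and $\tilde v_k$, we obtain, for each $Y=\alpha x+\zeta$,
\[
\sum_i\inte V_i^{\eps_k}\,Y\cdot\big(\sigma_{ik}\nabla\xi_{ik}+\xi_{ik}\nabla\sigma_{ik}\big)=0 .
\]
The coefficients $V_i^{\eps_k}\sigma_{ik}Y$ and $V_i^{\eps_k}Y\cdot\nabla\sigma_{ik}$ converge strongly in $L^2(\R^2)$. Indeed, they converge in $L^2$ of every ball by \eqref{dom} and \eqref{conv}. Their tails are uniformly small by Lemma \ref{lem:decay}, because $|V_i^{\eps_k}Y|^2\le Ce^{|x|/2}$. The weak convergence of $\xi_k$ therefore gives
\[
\sum_i\inte V_i^0\,Y\cdot\nabla(2Q_i\xi_i)=0 .
\]
Let $\rho:=q^2(\cdot-y_0)$. By \eqref{xi}, we have $2Q_i\xi_i=\gamma_i\psi$, where
\[
\psi:=b_0(2\rho+x\cdot\nabla\rho)+b\cdot\nabla\rho .
\]
Since $\sum_i\gamma_iV_i^0=W_1$, the choices $Y=x$ and $Y=\zeta$ yield
\begin{equation}\label{three}
\inte W_1\,x\cdot\nabla\psi=0,\qquad\inte W_1\nabla\psi=0 .
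\end{equation}

These integrals are explicit. Differentiating \eqref{H} at the minimum point $y_0$, we find
\[
a^*\inte W_1\rho=\lambda_0,\qquad\inte W_1\nabla\rho=0,\qquad a^*\inte W_1D^2\rho=D^2H_1(y_0).
\]
For $f=\rho$ and $f=\psi$, homogeneity gives $\int W_1(x)f(tx)\dx=t^{-p-2}\int W_1f$. Differentiating at $t=1$, we get $\int W_1\,x\cdot\nabla f=-(p+2)\int W_1f$. The first equation in \eqref{three} thus says that
\[
0=a^*\inte W_1\psi=b_0\big(2-(p+2)\big)\lambda_0=-p\lambda_0b_0 ,
\]
so $b_0=0$. The second equation now reads $D^2H_1(y_0)\,b=0$, so $b=0$.

Hence $\xi=0$, which contradicts Step 1. Theorem \ref{thm:uniq} is proved.\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:comp}}

We use two standard results. By Lions' lemma \cite[Lemma I.1]{Lions}, a bounded sequence in $H^1(\R^2)$ that does not tend to $0$ in $L^4$ has, after translations, a subsequence with a nonzero weak limit. By the Brezis-Lieb lemma \cite{BL}, if $\phi_k$ is bounded in $L^4$ and $\phi_k\to\phi$ a.e., then $\|\phi_k\|_4^4=\|\phi\|_4^4+\|\phi_k-\phi\|_4^4+o(1)$.

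From \eqref{split} we have $\frac{a^*}2\|\phi_k\|_4^4\to1$. So we may assume that $\phi_k\to\phi\ne0$ weakly in $H^1$ and a.e. The numbers $M:=\|\phi\|_2^2$ and $K:=\|\nabla\phi\|_2^2$ lie in $(0,1]$. Applying \eqref{GN} to $\phi$ and to $\phi_k-\phi$ gives
\[
1\le MK+(1-M)(1-K)=1-M(1-K)-K(1-M).
\]
Thus $M=K=1$, the convergence is strong in $H^1$, and $T_{\beta^*}(\phi)=0$.

By \eqref{split}, $s_1\phi_1^2=s_2\phi_2^2$. Since $\phi$ is nonnegative, this means that $\phi=fn$ with $f=|\phi|$. Again by \eqref{split}, $f$ gives equality in \eqref{GN}. As $\|f\|_2=\|\nabla f\|_2=1$, its Euler-Lagrange equation is $-\Delta f+f=a^*f^3$. Hence $f>0$ by the strong maximum principle, and $f$ is a translate of $q$.\qed

\subsection{Proof of Lemma \ref{lem:hess}}

A translation only changes the vector $b$ in \eqref{xi}, so we may take $y_0=0$. Write $\xi=fn+hn^\perp$, where $n^\perp:=(\sqrt{\gamma_2},-\sqrt{\gamma_1})$. Then $\int qf=0$. Since $s_1Q_1^2=s_2Q_2^2$, \eqref{G} gives
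\begin{align*}
D^2G_{\beta^*}(Q)\xi\cdot\xi&=a^*\big(|Q|^2|\xi|^2+2(Q\cdot\xi)^2\big)-2(s_1Q_1\xi_1-s_2Q_2\xi_2)^2\\
&=3w^2f^2+w^2h^2-2s_1s_2q^2h^2 .
\end{align*}
The hypothesis therefore becomes
\begin{equation}\label{diag}
\langle Lf,f\rangle+\Big(\|h\|_{H^1}^2-\inte w^2h^2\Big)+2s_1s_2\inte q^2h^2\le0 .
\end{equation}
The second term is nonnegative, since \eqref{GN} implies
\[
\inte w^2h^2\le\|w\|_4^2\|h\|_4^2\le2\|\nabla h\|_2\|h\|_2\le\|h\|_{H^1}^2 .
\]
The first term is nonnegative as well. Indeed, for any $g\in H^1(\R^2)$ with $\int qg=0$, the polynomial
\[
t\mapsto\|\nabla(q+tg)\|_2^2\,\|q+tg\|_2^2-\frac{a^*}2\|q+tg\|_4^4
\]
is nonnegative and vanishes at $t=0$, and its coefficient of $t^2$ is $\langle Lg,g\rangle$.

So \eqref{diag} forces $h=0$ and $\langle Lf,f\rangle=0$. Then $f$ minimizes $\langle Lg,g\rangle$ subject to $\int qg=0$, whence $Lf=-2b_0q$ for some $b_0\in\R$. Differentiating the equation of $tw(tx)$ at $t=1$ shows that $L(q+x\cdot\nabla q)=-2q$. By \eqref{ker}, we conclude that $f=b_0(q+x\cdot\nabla q)+b\cdot\nabla q$ for some $b\in\R^2$.\qed

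\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{BC} W. Z. Bao and Y. Y. Cai, {\em Ground states of two-component Bose-Einstein condensates with an internal atomic Josephson junction}, East Asian J. Appl. Math. {\bf 1} (2011), 49--81.

\bibitem{BL} H. Brezis and E. H. Lieb, {\em A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{Cao} D. M. Cao, S. L. Li and P. Luo, {\em Uniqueness of positive bound states with multi-bump for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 4037--4063.

\bibitem{DW} E. N. Dancer and J. C. Wei, {\em Spike solutions in coupled nonlinear Schr\"odinger equations with attractive interaction}, Trans. Amer. Math. Soc. {\bf 361} (2009), 1189--1208.

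\bibitem{Deng} Y. B. Deng, C. S. Lin and S. Yan, {\em On the prescribed scalar curvature problem in $\R^N$, local uniqueness and periodicity}, J. Math. Pures Appl. {\bf 104} (2015), 1013--1044.

\bibitem{GNN} B. Gidas, W. M. Ni and L. Nirenberg, {\em Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. {\bf 7A} (1981), 369--402.

\bibitem{Grossi} M. Grossi, {\em On the number of single-peak solutions of the nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 19} (2002), 261--280.

\bibitem{GLWZ} Y. J. Guo, S. Li, J. C. Wei and X. Y. Zeng, {\em Ground states of two-component attractive Bose-Einstein condensates I: Existence and uniqueness}, J. Funct. Anal. {\bf 276} (2019), 183--230. Theorem numbers refer to arXiv:1707.07495.

\bibitem{GLW} Y. J. Guo, C. S. Lin and J. C. Wei, {\em Local uniqueness and refined spike profiles of ground states for two-dimensional attractive Bose-Einstein condensates}, SIAM J. Math. Anal. {\bf 49} (2017), 3671--3715.

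\bibitem{GS} Y. J. Guo and R. Seiringer, {\em On the mass concentration for Bose-Einstein condensates with attractive interactions}, Lett. Math. Phys. {\bf 104} (2014), 141--156.

\bibitem{Kwong} M. K. Kwong, {\em Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. {\bf 105} (1989), 243--266.

\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, {\em Blow-up profile of rotating 2D focusing Bose gases}, arXiv:1802.01854 (2018).

\bibitem{Lions} P. L. Lions, {\em The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 223--283.

\bibitem{Phan} T. V. Phan, {\em Existence and blow-up of attractive Gross-Pitaevskii minimizers with general bounded potentials}, arXiv:1808.08918 (2018).

\bibitem{W83} M. I. Weinstein, {\em Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. {\bf 87} (1983), 567--576.

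\bibitem{W85} M. I. Weinstein, {\em Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. {\bf 16} (1985), 472--491.

\bibitem{YT} S. Yu and C.-L. Tang, {\em A separation threshold for ground states of two-component attractive Bose-Einstein condensates in displaced harmonic traps}, arXiv:2610.05183 (2026).

\end{thebibliography}
\end{document}
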